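# The cohomology of finite information structures in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dimension of the probabilistic information cohomology of any information structure with finitely many observables and outcomes, in every degree and for every α > 0, when the admissible laws form simplicial complexes (for instance, when all laws are admitted). It is a limit of Betti numbers of finite posets of empirical laws, plus a correction that occurs only at finitely many integers α. Shannon entropy is the first instance of this correction. In degree one we list all the cocycles, also for infinitely many observables, and replace the nondegeneracy hypothesis in Vigneaux's characterization of the entropies by a necessary and sufficient condition. For general adapted families of laws, we show that no algorithmic criterion exists.

## 1. Introduction

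The chain rule singles out entropy among the functions of a probability law. This observation goes back to Shannon [1948] and gave rise to a long line of work on functional equations. Baudot and Bennequin [2015] recognized the chain rule as a cocycle equation, and Vigneaux [2020] developed the corresponding cohomology for general categories of observables.

Their computations concern the first cohomology group of structures that satisfy a nondegeneracy hypothesis. This article removes the hypothesis and the restriction on the degree.

### 1.1. The chain rule as a cocycle equation

We follow [Vigneaux, 2020]. A *finite information structure* $(\mathbf S,\mathcal E)$ consists of a poset $\mathbf S$ and a functor $\mathcal E$ from $\mathbf S$ to finite sets and surjections. An arrow $\pi:X\to Y$ means that the observable $X$ refines $Y$. There is a terminal object $\top$, and $\mathcal E_\top$ is a point. Two objects with a common refinement have a product $XY$, and $\mathcal E_{XY}\to\mathcal E_X\times\mathcal E_Y$ is injective.

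An *adapted probability functor* $\mathcal Q$ assigns to each $X$ a set of laws on $\mathcal E_X$, stably under marginalization and conditioning. We call it *simplicial* if each $\mathcal Q_X$ is a nonempty union of closed faces of the simplex $\Delta(\mathcal E_X)$, as in [Baudot and Bennequin, 2015]. The subsets of $\mathcal E_X$ that span faces of $\mathcal Q_X$ are then called *allowed*. The functor $\mathcal P$ of all laws is simplicial.

Fix $\alpha>0$. Let $\mathcal F_\alpha(\mathcal Q)_X$ be the space of Borel functions on $\mathcal Q_X$, extended to nonnegative measures by $f(tP)=t^\alpha f(P)$. An observable $Y$ coarser than $X$ acts by
$$(Y.f)(\mu)=\sum_{y\in\mathcal E_Y}f(\mu|_{Y=y}),$$
where the bar denotes restriction without normalization. This makes $\mathcal F_\alpha(\mathcal Q)$ a module over the presheaf of algebras $\mathcal A_X=\mathbb R[\{Y:X\to Y\}]$, and
$$H^n(\mathbf S,\mathcal F_\alpha(\mathcal Q))=\operatorname{Ext}^n_{\mathcal A}(\mathbb R,\mathcal F_\alpha(\mathcal Q)).$$
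The space $Z^1$ of 1-cocycles consists of the solutions of $f[XY]=f[X]+X.f[Y]$. It contains the entropy
$$S_\alpha(\mu)=\eta(|\mu|)-\sum_x\eta(\mu(x)),\qquad \eta(t)=\begin{cases}t\log t&\alpha=1,\\ t^\alpha/(\alpha-1)&\alpha\ne1,\end{cases}$$
where $|\mu|$ is the total mass. One has $H^1=Z^1$ if $\alpha=1$, and $H^1=Z^1/\mathbb RS_\alpha$ otherwise.

Let $\mathbf S^*$ be the poset of observables with at least two outcomes. Multiplying $S_\alpha$ by a constant on each connected component gives a map $\varphi:\mathbb R^{\pi_0(\mathbf S^*)}\to Z^1$. Theorem 1.3.2 of [Vigneaux, 2020] states that $\varphi$ is bijective if the marginalizations are surjective and every object of $\mathbf S^*$ is refined by a nondegenerate product. In higher degrees, Lazovskiy, Kazantsev and Stasenko [2026] construct nonzero classes for the Boolean structure of $n$ variables and $\alpha=1$. They do not compute the groups.

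### 1.2. Samples and configurations

Let $\mathcal Q$ be simplicial, and write $[m]=\{1,\dots,m\}$. Let $\mathbf N(m)$ be the poset of pairs $(X,a)$, where $a:[m]\to\mathcal E_X$ is a *nonconstant* sample with allowed image. The arrows are $(X,a)\to(Y,\pi a)$. Put
$$h_n(m)=\widetilde H_{n-1}(\mathbf N(m);\mathbb R),\qquad b_n(m)=\dim h_n(m)^{\mathfrak S_m},$$
with $\widetilde H_{-1}(\emptyset)=\mathbb R$. Passing to $\mathfrak S_m$-orbits of chains shows that $b_n(m)$ is the $(n-1)$-st reduced Betti number of the poset of pairs $(X,P)$, where $P\in\mathcal Q_X$ is not a Dirac measure and $mP$ is integer-valued.

A surjection $[m']\to[m]$ induces a map $h_n(m)\to h_n(m')$. A class is *transient* if all these maps kill it once $m'$ is large enough. Let $t_n(m)$ be the dimension of the space of $\mathfrak S_m$-invariant transient classes. Set $t_n(\alpha)=0$ if $\alpha$ is not an integer, and $t_{-1}=0$.

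A *configuration* is a pair $(X,A)$ with $A\subset\mathcal E_X$ allowed and $|A|\ge2$. Configurations form a poset $\mathbf C$, with arrows $(X,A)\to(Y,\pi A)$. Let $c$ be a connected component of $\mathbf C$. A family of partitions $p_{X,A}$ of the sets $A$, for $(X,A)\in c$, is *coherent* if $p_{X,A}=\pi^{-1}p_{Y,\pi A}$ for every arrow. The common refinement $\rho$ of all coherent families is coherent.

Arrows induce bijections between the sets $A/\rho_{X,A}$. We thus obtain a finite set $B_c$ and a monodromy group $\mathfrak G_c$ of permutations of $B_c$. We say that $c$ is *rigid* if $B_c$ is a point.

### 1.3. Cohomology without nondegeneracy

**Theorem 1.3.1.** *Let $(\mathbf S,\mathcal E)$ be a finite information structure with finitely many objects, let $\mathcal Q$ be simplicial, and let $n\ge0$. The limit $\beta_n=\lim_{m\to\infty}b_n(m)$ exists in $\mathbb N\cup\{\infty\}$, and $t_n(m)=0$ for all but finitely many $m$. For every $\alpha>0$,*
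$$\dim H^n(\mathbf S,\mathcal F_\alpha(\mathcal Q))=\beta_n+t_n(\alpha)+t_{n-1}(\alpha).$$

In particular, finite-dimensionality does not depend on $\alpha$, and neither does the dimension outside a finite set of integers.

Since $\mathbf N(1)$ is empty, $t_0(1)=1$ whenever $\mathbf C\neq\emptyset$, and $t_n(1)=0$ for $n\ge1$. This accounts for the constants in $H^0$ and for Shannon entropy in $H^1$. It also gives $\dim H^n(\mathbf S,\mathcal F_1(\mathcal Q))=\beta_n$ for $n\geq2$. Other integers can be exceptional: in Example 4.1.1, the groups $H^2$ and $H^3$ are nonzero exactly when $\alpha=2$.

In degree one the answer is explicit, and $\mathbf S$ may be infinite. We write $\Delta^\circ$ for an open simplex.

**Theorem 1.3.2.** *Let $(\mathbf S,\mathcal E)$ be any finite information structure, let $\mathcal Q$ be simplicial, and let $\alpha>0$. Let $\mathcal V_c$ be the space of $\mathfrak G_c$-invariant Borel functions on $\Delta^\circ(B_c)$. Formula (7) below gives an isomorphism*
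$$\prod_{c\in\pi_0(\mathbf C)}\mathcal V_c\cong Z^1(\mathbf S,\mathcal F_\alpha(\mathcal Q)).$$
*The map $\varphi$ is bijective if and only if every component of $\mathbf C$ is rigid and $\pi_0(\mathbf C)\to\pi_0(\mathbf S^*)$ is bijective.*

**Corollary 1.3.3.** *Let $\mathbf S=\{\top,X,Y,XY\}$ with $|\mathcal E_X|,|\mathcal E_Y|\ge2$, and let $\mathcal Q=\mathcal P$. Regard $\mathcal E_{XY}$ as the edge set of a bipartite graph on $\mathcal E_X\sqcup\mathcal E_Y$. If this graph is connected and no two leaves have the same neighbor, then $Z^1=\mathbb RS_\alpha$. Otherwise $Z^1$ has infinite dimension.*

By comparison, nondegeneracy requires a vertex adjacent to all but at most one of the vertices on the other side, so it excludes long paths and cycles.

Vigneaux's sufficient condition also applies to nonsimplicial functors. In that generality there is no effective necessary and sufficient condition.

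**Proposition 1.3.4.** *Fix $\alpha>0$. No algorithm decides whether $Z^1=\mathbb RS_\alpha$, given a structure $\{\top,X,Y,XY\}$ and an adapted probability functor that is semialgebraic over $\mathbb Q$ and has surjective marginalizations.*

Section 2 translates the problem into the homological algebra of functors on finite sets, and Section 3 solves it there. We rely on theorems of Sam and Snowden [2017], Pirashvili [2000a], Conca and Herzog [2003], and Austin and Moore [2013]. Evaluating such functors on simplicial sets is the method of higher Hochschild homology [Pirashvili, 2000b]. Separating terms by finite differences is the classical device of the Darmois–Skitovich theorem; finite differences of unnormalized laws are also used in [Lazovskiy et al., 2026]. The argument in degree one is modeled on the modular decomposition of graphs [Gallai, 1967].

## 2. Information cohomology via Γ-modules

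### 2.1. Terminology

Let $\Gamma$ be the category of finite sets and partial maps. We identify a partial map from $D$ to $E$ with a pointed map $D_+\to E_+$, where $E_+=E\sqcup\{*\}$. A *module* over a category is a contravariant functor to real vector spaces. The modules $\mathsf P_E=\mathbb R[\Gamma(-,E)]$ are projective, and $\operatorname{Hom}(\mathsf P_E,M)=M(E)$. We use two known facts.

- Submodules of finitely generated $\Gamma$-modules are finitely generated. This is proved for the category of finite sets and surjections in [Sam and Snowden, 2017, §8.1], and $\mathsf P_E$ restricts to a finite sum of representable modules over that category.
- Let $e_A$ be the partial identity with domain $A$. The *cross-effect* $\operatorname{cr}M(D)=M(D)/\sum_{A\subsetneq D}e_A^*M(D)$ is an equivalence from $\Gamma$-modules to modules over finite sets and surjections [Pirashvili, 2000a]. The space $\operatorname{cr}\mathsf P_E(D)$ has the total maps $D\to E$ as a basis.

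A finitely generated module is *torsion* if its cross-effect vanishes on all large sets. We write $M_{\rm tors}$ for the largest torsion submodule of a finitely generated module $M$.

Measures can be pushed forward along partial maps. Hence the $\alpha$-homogeneous Borel functions on $\mathbb R_{\ge0}^E$ form a module $F_\alpha$, and the homogeneous polynomials of degree $m$ form a module $\mathrm{Pol}_m$. Put $\mathrm{Pol}_\alpha=0$ for $\alpha\notin\mathbb N$. We have
$$\operatorname{Hom}(M,\mathrm{Pol}_m)\cong\big(\operatorname{cr}M([m])_{\mathfrak S_m}\big)^*,\tag{1}$$
because both sides turn colimits into limits and agree naturally on the $\mathsf P_E$. Thus $\mathrm{Pol}_m$ is injective, and $b(M,m):=\dim\operatorname{Hom}(M,\mathrm{Pol}_m)$ is additive on short exact sequences.

### 2.2. A complex of projective modules

In the bar resolution of $\mathbb R$ [Vigneaux, 2020, §3.2], the symbols $[X_1|\cdots|X_n]$ with $X_n\to\cdots\to X_1$ generate a subcomplex, with
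$$\partial[X_1|\cdots|X_n]=(X_1-1)[X_2|\cdots|X_n]+\sum_{k=2}^n(-1)^k[X_1|\cdots|\widehat{X_k}|\cdots|X_n].\tag{2}$$

**Lemma 2.2.1.** *Let $\mathbf U$ be a subset of a poset $\mathbf P$ such that $x\to y\in\mathbf U$ implies $x\in\mathbf U$. Let $C_n$ have as basis the chains $x_n\to\cdots\to x_1$ of $\mathbf P$, with repetitions allowed, and let $C_0=\mathbb R$. Define $\partial$ by (2), with $-1_{\mathbf U}(x_1)$ in place of $X_1-1$. Then $H_n(C)=\widetilde H_{n-1}(\mathbf U)$.*

*Proof.* The chains in $\mathbf U$ span a subcomplex with the stated homology. The quotient is the direct sum, over $x_1\notin\mathbf U$, of shifted augmented chain complexes of the posets $\{x:x\to x_1\}$. These posets have terminal objects. ∎

**Proposition 2.2.2.** *Under the hypotheses of Theorem 1.3.1, there is a complex $K_\bullet$ of finitely generated projective $\Gamma$-modules such that*
$$H^n(\mathbf S,\mathcal F_\alpha(\mathcal Q))=H^n\operatorname{Hom}(K_\bullet,F_\alpha),\qquad \operatorname{cr}H_n(K)([m])=h_n(m)\quad(m\ge1).$$
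*The second identification is compatible with surjections.*

*Proof.* The terms of the subcomplex (2) are summands of those of the bar resolution, hence projective. The algebra $\mathcal A_X$ is commutative and spanned by finitely many idempotents. So it is a product of copies of $\mathbb R$, indexed by characters $\xi$ that take the values $0,1$ on observables. The $\xi$-component of (2) at $X$ is the complex of Lemma 2.2.1 for $\mathbf U=\{Y:\xi(Y)=0\}$. This set is empty if $\xi$ is trivial, and has the initial object $X$ otherwise. Thus (2) is a projective resolution of $\mathbb R$.

Let $L_X(D)$ be spanned by the partial maps from $D$ to $\mathcal E_X$ with allowed image, the empty map being set equal to zero. This is the summand of $\mathsf P_{\mathcal E_X}$ defined by the idempotent
$$\sum_{\emptyset\ne A\text{ allowed}}\ \sum_{B\subset A}(-1)^{|A\setminus B|}e_B.$$
Applied to $f\in F_\alpha(\mathcal E_X)$, this idempotent gives a function that agrees with $f$ on the allowed faces and depends only on those values. Hence $\operatorname{Hom}(L_X,F_\alpha)=\mathcal F_\alpha(\mathcal Q)_X$.

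Let $Y$ act on $L_X$ by $\sum_ye_{\{Y=y\}}$. This is a monoid action, compatible with the maps $L_X\to L_{X'}$, and it induces the action on functionals. Put $K_0=L_\top$ and $K_n=\bigoplus_{X_n\to\cdots\to X_1}L_{X_n}$, with the differential (2). The first identity follows.

The space $\operatorname{cr}L_X([m])$ has the samples with allowed image as a basis. On it, $Y$ fixes $a$ if the image of $a$ in $\mathcal E_Y$ is a point, and kills $a$ otherwise. So $\operatorname{cr}K([m])$ is the complex of Lemma 2.2.1 for $\mathbf N(m)$ inside the poset of all samples with allowed image. Finally, $\operatorname{cr}$ is exact. ∎

### 2.3. Diagonal ideals

The space $\mathsf P_E(D)=\mathbb R[E_+]^{\otimes D}$ is the multilinear part of the polynomial ring $\operatorname{Sym}(\mathbb R[E_+]\otimes\mathbb R^D)$. For a partition $p$ of $E_+$, let $W_p$ be spanned by the differences $[j]-[l]$ with $j\sim_pl$. Let $I_p$ be the ideal generated by $W_p\otimes\mathbb R^D$. Then $I_p+I_q=I_{p\vee q}$, where $p\vee q$ is the finest common coarsening.

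We use the same symbol for a product $J=I_{p_1}\cdots I_{p_d}$ and for its multilinear part. The latter is the submodule of $\mathsf P_E$ generated by the tensors
$$\bigotimes_{e\in E}[e]\otimes\bigotimes_{i=1}^d([j_i]-[l_i]),\qquad j_i\sim_{p_i}l_i.$$
For $\phi\in M(E)$, write $J\phi$ for the image of $J$ under $\phi:\mathsf P_E\to M$. If $f$ is a function of measures and $Jf=0$, then
$$\sum_{A\subset[d]}(-1)^{|A|}f\Big(\mu+\sum_{i\in A}\varepsilon_i(\delta_{j_i}-\delta_{l_i})\Big)=0\tag{3}$$
for strictly positive $\mu$ and small $\varepsilon_i\geq 0$. Here $\delta_*=0$.

For nonzero ideals generated by linear forms, Conca and Herzog [2003, Lemma 3.2] prove that $I_1\cdots I_d=\bigcap_{\emptyset\neq A\subset[d]}(\sum_{i\in A}I_i)^{|A|}$. In particular,
$$I_1^d\cap\cdots\cap I_d^d\subset I_1\cdots I_d.\tag{4}$$

## 3. Extensions with values in measurable functionals

### 3.1. Unipotent modules

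Let $\Gamma_r$ be the category of pairs $(E,w)$, where $w:E_+\to\{0,\dots,r\}$ is a coloring with $w(*)=0$. Its morphisms are the pointed maps that preserve colors, so $\Gamma_0=\Gamma$. Write $E_i$ for the elements of $E$ of color $i$, and $\mu_i=\mu|_{E_i}$.

The pullback $u^*$ along the forgetful functor $\Gamma_r\to\Gamma$ has the exact left adjoint $u_!T(E)=\bigoplus_wT(E,w)$. Hence $\operatorname{Ext}^\bullet(u_!T,F)=\operatorname{Ext}^\bullet(T,u^*F)$. The representable module $\mathsf P_{E,w}$ satisfies $u_!\mathsf P_{E,w}=\mathsf P_E$, so it is noetherian.

Let $\ker w$ be the partition of $E_+$ by colors, and let $I^N\subset\mathsf P_{E,w}$ be the submodule with $u_!I^N=I_{\ker w}^N$. A finitely generated $\Gamma_r$-module is *unipotent* if each of its elements is killed by some $I^N$. Morphisms between representable modules preserve $I^N$. So the unipotent modules are the quotients of finite sums of modules $\mathsf P_{E,w}/I^N$.

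Given $\kappa:[k]\to\{0,\dots,r\}$, let $\Sigma^i$ be the bouquet of simplicial circles $\Delta^1/\partial\Delta^1$ indexed by $\kappa^{-1}(i)$. The disjoint union $\Sigma_\kappa=\bigsqcup_i\Sigma^i$, based at the vertex of $\Sigma^0$, is a simplicial object of $\Gamma_r$. Besides the degeneracies of the vertices, its $n$-simplices form an array $[k]\times[n]$. The inner faces merge adjacent columns. The outer faces send the first or last column to the vertices.

**Lemma 3.1.1.** *Let $F$ be a $\Gamma_r$-module that vanishes whenever $E_i=\emptyset$ for some $i\ge1$. If all the cochain complexes $F(\Sigma_\kappa)$ are exact, then $\operatorname{Ext}^\bullet(T,F)=0$ for every unipotent $T$.*

*Proof.* Let $\Omega_\kappa(D,v)$ have as basis the injections $\iota:[k]\to D$ with $v\iota=\kappa$. A morphism sends $\iota$ to the sum of its lifts. Suppose that $E_1,\dots,E_r$ are nonempty, and let $W_i\subset\mathbb R[w^{-1}(i)]$ be the subspace of vectors with sum zero. Placing the vectors of the $W_i$ in the positions given by $\iota$ yields
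$$I^k/I^{k+1}\cong\Big(\bigoplus_\kappa W_{\kappa(1)}\otimes\cdots\otimes W_{\kappa(k)}\otimes\Omega_\kappa\Big)_{\mathfrak S_k}.$$
Each $\Omega_\kappa$ is a summand of this module when the $E_i$ are large, so it is unipotent.

Assume inductively that $\operatorname{Ext}^j(-,F)$ vanishes on unipotent modules for $j<i$. A surjection $T'\to T$ of unipotent modules then induces an injection on $\operatorname{Ext}^i$. So it suffices to treat the modules $I^k/I^{k+1}$. If a color $l\geq1$ is missing from $E$, such a module has a resolution by representables in which $l$ is missing, and the claim is clear. It remains to treat $\Omega_\kappa$.

The complex of projectives $\mathsf P_{\Sigma_\kappa}$, evaluated at $(D,v)$, is the chain complex of $\prod_{d\in D}\Sigma^{v(d)}$. Its homology is $\bigotimes_dH_\bullet(\Sigma^{v(d)})$. The classes of the circles are primitive for the diagonal. Hence each homology module is a quotient of a finite sum of modules $\Omega_{\kappa'}$, and is unipotent.

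Let $c_j$ collapse the $j$-th circle, and let $C$ be the image of the idempotent $\prod_j(1-c_j)$ on this complex. The homology of $C$ is spanned by the tensors in which every circle occurs. Thus $H_q(C)=0$ for $q<k$, and $H_k(C)=\Omega_\kappa$. In the spectral sequence
$$\operatorname{Ext}^j(H_q(C),F)\Longrightarrow H^{j+q}\operatorname{Hom}(C,F)=0,$$
the terms with $j<i$ or $q<k$ vanish. Therefore $\operatorname{Ext}^i(\Omega_\kappa,F)=0$. ∎

Let $\Pi(E,w)$ be the space of polynomial functions on $\mathbb R_{\ge0}^{E_0}\times\prod_{i\ge1}\Delta(E_i)$. For a standard Borel space $\Theta$, let $\mathcal B_\Theta(E,w)$ be the space of Borel functions on the product of $\Theta$ with the same set. Let $\mathcal B(\Theta)$ be the space of Borel functions on $\Theta$.

**Proposition 3.1.2.** *If $T$ is unipotent, then $U=\operatorname{Hom}(T,\Pi)$ has finite dimension, $\operatorname{Hom}(T,\mathcal B_\Theta)=\mathcal B(\Theta)\otimes U$, and $\operatorname{Ext}^i(T,\mathcal B_\Theta)=0$ for $i>0$.*

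*Proof.* By (3), a polynomial killed by $I^N$ has degree less than $N$. Hence $\dim U<\infty$.

The injective module $u^*\mathrm{Pol}_m$ is the direct sum of its multihomogeneous parts $\mathrm{Pol}_{m_0,\dots,m_r}$. Moreover,
$$\Pi=\bigoplus_{m_0}\ \operatorname*{colim}_{m_1,\dots,m_r}\mathrm{Pol}_{m_0,\dots,m_r},\tag{5}$$
where the transition maps multiply by the masses $|\mu_i|$. Since $T$ has a resolution by finitely generated projectives, $\operatorname{Ext}^i(T,-)$ commutes with sums and filtered colimits. So the assertions hold with $\mathcal B(\Theta)\otimes\Pi$ in place of $\mathcal B_\Theta$.

By Lemma 3.1.1, it remains to show that $\mathcal B(\Theta)\otimes\Pi(\Sigma_\kappa)\to\mathcal B_\Theta(\Sigma_\kappa)$ is a quasi-isomorphism. In degree $n$, take as coordinates the columns of masses $x_1,\dots,x_n\in\mathbb R^k_{\ge0}$. The only constraint is $\sum x_j\in C$, where $C\subset\mathbb R^k_{\ge0}$ consists of the vectors whose coordinates of color $i$ add up to at most $1$, for each $i\ge1$. Setting $x_j=g_j-g_{j-1}$ identifies $\mathcal B_\Theta(\Sigma_\kappa)$ with the complex of Proposition A.2.

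Likewise, $\Pi(\Sigma_\kappa)$ is the complex of polynomial cochains on the group $\mathbb R^k$, that is, the cobar complex of a symmetric coalgebra. Its cohomology is $\Lambda^\bullet(\mathbb R^k)^*$, represented by the alternating forms. Proposition A.2 now gives the result. ∎

### 3.2. Standard modules

**Definition 3.2.1.** A *standard module of rank $r$* is a finitely generated $\Gamma$-module $G$ with decompositions $G(E)=\bigoplus_pG_p(E)$, over the partitions $p$ of $E_+$ into $r+1$ blocks, such that:

1. $\sigma^*G_p\subset G_{\sigma^{-1}p}$ for every morphism $\sigma$, where $G_q=0$ if $q$ has fewer blocks;
2. each element of $G_p(E)$ is killed by a power of $I_p$.

Graded submodules of $G$, and the quotients by them, are standard. If $p$ has one block, then $\mathbb R[E_+]=\mathbb R[*]\oplus W_p$, so $\operatorname{cr}I_p^N$ is the part of $\operatorname{cr}\mathsf P_E$ in cardinalities at least $N$. Thus the standard modules of rank $0$ are exactly the torsion modules.

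For any rank, $T(E,w)=G_{\ker w}(E)$ is a unipotent $\Gamma_r$-module that vanishes when a color $i\geq1$ is missing. The group $\mathfrak S_r$ permutes the nonzero colors, and $G=(u_!T)_{\mathfrak S_r}$ is a summand of $u_!T$. Put $U=\operatorname{Hom}(T,\Pi)$.

**Proposition 3.2.2.** *Let $L$ be torsion, and let $G$ be standard of rank $r\ge1$.*

1. *$\operatorname{Ext}^i(L,F_\alpha)$ is isomorphic to $\operatorname{Hom}(L,\mathrm{Pol}_\alpha)$ for $i=0,1$, and vanishes for $i\ge2$.*
2. *$\operatorname{Ext}^i(G,F_\alpha)=0$ for $i\ge1$, and $\operatorname{Hom}(G,F_\alpha)$ is the space of $\mathfrak S_r$-equivariant Borel maps $\Delta^\circ([r])\to U$.*
3. *If $U=0$, then $b(G,m)=0$. Otherwise $b(G,m)$ lies between two positive multiples of $m^{r-1}$ for large $m$. If $r=1$, it is eventually equal to $\dim U$.*
4. *$\operatorname{Ext}^\bullet(L,G)=0$.*

*Proof.* 1. Let $\mathbb R_{>0}$ act on functions by $(t\cdot f)(\mu)=t^{-\alpha}f(t\mu)$. The jointly Borel cochains of this group form a complex of $\Gamma$-modules
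$$0\to F_\alpha\to\mathcal B_{\Theta_0}\to\mathcal B_{\Theta_1}\to\cdots,\qquad\Theta_j=\mathbb R_{>0}^j.$$
It is exact. Over $\mu\ne0$, homogeneous cochains are contracted by inserting $|\mu|^{-1}$ as the first argument. Over $\mu=0$ we obtain the cohomology of a nontrivial character. This vanishes, because the usual homotopy showing that a central element acts trivially preserves Borel cochains.

By Proposition 3.1.2 with $r=0$, this resolution computes $\operatorname{Ext}^\bullet(L,F_\alpha)$, and gives
$$\operatorname{Ext}^i(L,F_\alpha)=\bigoplus_mH^i_{\rm Borel}(\mathbb R_{>0},t^{m-\alpha})\otimes\operatorname{Hom}(L,\mathrm{Pol}_m).$$
Only $m=\alpha$ contributes. Apply Proposition A.1 to $\mathbb R_{>0}\cong\mathbb R$.

2\. The morphisms of $\Gamma_r$ preserve $s_i=|\mu_i|$ for $i\ge1$. So $u^*F_\alpha$ splits according to the set of indices with $s_i=0$.

Suppose that $s_i=0$ on a summand $F'$. Then $F'(E,w)$ does not depend on $E_i$, and morphisms into $F'$ correspond bijectively to their restrictions to the subcategory $E_i=\emptyset$. Restriction to this subcategory is exact, preserves representables, and kills $T$. Hence $\operatorname{Ext}^\bullet(T,F')=0$.

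In the remaining summand, use homogeneity to normalize $\sum s_i=1$, and write $\mu_i=s_iP_i$ with $P_i\in\Delta(E_i)$. This identifies it with $\mathcal B_{\Delta^\circ([r])}$. Apply Proposition 3.1.2 and take invariants.

3\. We have
$$\operatorname{Hom}(G,\mathrm{Pol}_m)=\Big(\bigoplus_{m_0+\dots+m_r=m}\operatorname{Hom}(T,\mathrm{Pol}_{m_0,\dots,m_r})\Big)^{\mathfrak S_r}.$$
By (5), each summand embeds in the part of $U$ of degree $m_0$ in $\mu_0$, and equals that part when $m_1,\dots,m_r$ are large. Only finitely many $m_0$ occur. The claim follows by counting indices.

4\. By Lemma 3.1.1 for $\Gamma_0$, it suffices to contract $(u_!T)(\Sigma)$ for a pointed bouquet $\Sigma$ of $k$ circles. In degree $n$, its summands are indexed by the colorings of $[k]\times[n]$, viewed as words of length $n$ in the alphabet $\{0,\dots,r\}^k$. Only words with a nonzero letter contribute. The coface $d^i$ doubles the letter in position $i$, where positions $0$ and $n+1$ carry the zero letter.

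Let $a$ be the position of the first nonzero letter. If that letter is repeated in position $a+1$, let $h=(-1)^as^{a-1}$, where $s^{a-1}$ is the codegeneracy deleting position $a$. Otherwise let $h=0$. The cosimplicial identities give
$$hd^i=-d^ih\quad(i<a),\qquad hd^a=(-1)^a,\qquad hd^i=d^{i-1}h\quad(i>a).$$
Hence $h\delta+\delta h=1$. ∎

### 3.3. Dévissage

Let $\mathcal C_r$ be the smallest class that contains the standard modules of rank at most $r$ and is closed under submodules, quotients and extensions. Put $\mathcal C_{-1}=\{0\}$.

For a submodule $M$ of a standard module $G$, let $\widetilde M$ be generated by the components $\phi_p$ of the elements $\phi$ of $M$. It is graded and contains $M$. We call $M$ *dense* if $\widetilde M=G$.

**Lemma 3.3.1.**

1. *If $p$ has at most $r+1$ blocks, then $\mathsf P_E/I_p^N\in\mathcal C_r$. Every finitely generated module lies in some $\mathcal C_r$.*
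2. *If $M\subset G$ and $G$ is standard of rank $r$, then $\widetilde M/M\in\mathcal C_{r-1}$.*
3. *Every module in $\mathcal C_r$ has a finite filtration whose quotients are dense submodules of standard modules of rank at most $r$.*

*Proof.* 1. The space $(\mathsf P_E/I_p^N)(D)$ is graded by the pointed maps $v:D_+\to E_+/p$. Filter by the number of values of $v$. The successive quotients, graded by $\ker v$, are standard, because a map $D_+\to E_+$ lying over $v$ sends $W_{\ker v}$ into $W_p$. For the second assertion take $p$ discrete, so that $I_p=0$.

2\. The module $\widetilde M/M$ is generated by finitely many components $\phi_p$, with $\phi\in M(E)$. Fix one of them. Choose $N$ such that $I_q^N\phi_q=0$ for all partitions $q$ into $r+1$ blocks, and put $J=\prod_{q\ne p}I_q^N$. Then
$$J\phi_p=J\phi\subset M.\tag{6}$$
So $\phi_p$ generates, modulo $M$, a quotient of $\mathsf P_E/(I_p^N+J)$. By (4), for $d$ large and independent of $D$,
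$$I_p^N+J\ \supset\ \prod_{q\ne p}I_{p\vee q}^{2N}\ \supset\ \bigcap_{q\ne p}I_{p\vee q}^d.$$
The cyclic module is therefore a subquotient of $\bigoplus_{q\ne p}\mathsf P_E/I_{p\vee q}^d$. Each $p\vee q$ has at most $r$ blocks, so part 1 applies.

3\. A module in $\mathcal C_r$ is filtered by subquotients $M'/M$ of standard modules of rank at most $r$. The map $M'/M\to\widetilde{M'}/\widetilde M$ has dense image, and its kernel lies in $\mathcal C_{r-1}$ by part 2. Use induction on $r$. ∎

**Theorem 3.3.2.** *Let $M$ be a finitely generated $\Gamma$-module and $\alpha>0$. Then:*

1. *$\operatorname{Ext}^i(M,F_\alpha)=0$ for $i\ge2$;*
2. *$\operatorname{Ext}^1(M,F_\alpha)\cong\operatorname{Hom}(M_{\rm tors},\mathrm{Pol}_\alpha)$;*
3. *$\dim\operatorname{Hom}(M,F_\alpha)-\dim\operatorname{Ext}^1(M,F_\alpha)=\lim_{m\to\infty}b(M,m)$ in $\mathbb N\cup\{\infty\}$.*

*Proof.* 1. Use induction on $r$, where $M\in\mathcal C_r$. By Lemma 3.3.1 we may assume that $M$ is dense in a standard module $G$, with $G/M\in\mathcal C_{r-1}$. For $i\geq2$, the outer terms of
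$$\operatorname{Ext}^i(G,F_\alpha)\to\operatorname{Ext}^i(M,F_\alpha)\to\operatorname{Ext}^{i+1}(G/M,F_\alpha)$$
vanish, by Proposition 3.2.2 and by induction. Once part 1 is known, the same sequence shows that $\operatorname{Ext}^1(-,F_\alpha)$ vanishes on all submodules of standard modules of positive rank.

2\. Suppose first that $M_{\rm tors}=0$. Take a filtration $(M_j)$ as in Lemma 3.3.1, with $M_j/M_{j-1}\subset G_j$. Let $M_j'$ be the preimage of $(M/M_j)_{\rm tors}$, so that $M_0'=0$. The module $R_j=M_j'/M_{j-1}'$ is torsion-free, and $M_j/M_{j-1}\to R_j$ has torsion kernel and cokernel.

If $G_j$ has rank $0$, then $R_j=0$. Otherwise Proposition 3.2.2(4) extends the inclusion to a map $R_j\to G_j$. Its kernel is torsion, hence zero. In both cases $\operatorname{Ext}^1(R_j,F_\alpha)=0$, so $\operatorname{Ext}^1(M,F_\alpha)=0$.

In general, this and part 1 give $\operatorname{Ext}^1(M,F_\alpha)\cong\operatorname{Ext}^1(M_{\rm tors},F_\alpha)$. Apply Proposition 3.2.2(1).

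3\. The left side is additive on short exact sequences, by parts 1 and 2. Use induction again, and assume that $M$ is dense in a standard module $G$ of rank $r$. If $r=0$, both sides vanish. If $r=1$ or $U=0$, the identity holds for $G$ with finite values, by Proposition 3.2.2. It holds for $G/M$ by induction, hence for $M$.

Suppose that $r\ge2$ and $U\ne0$. Proposition 3.2.2(3) gives $b(G/M,m)=O(m^{r-2})$, and then $b(M,m)\to\infty$. The equivariant maps $\Delta^\circ([r])\to U$ with finite support form an infinite-dimensional subspace of $\operatorname{Hom}(G,F_\alpha)$. We show that it injects into $\operatorname{Hom}(M,F_\alpha)$.

Let $\theta$ belong to this subspace and vanish on $M$. Take $\phi\in M(E)$ and $p=\ker w$, and put $f=\theta(\phi_p)$. This function is polynomial on the fibers of the linear map $s(\mu)=(|\mu_1|,\dots,|\mu_r|)$. It vanishes unless $s(\mu)$ lies on one of finitely many rays in $\mathbb R^r_{>0}$. By (6), $Jf=0$.

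For each $q\ne p$ with $r+1$ blocks there are $j\sim_ql$ with $j\not\sim_pl$. The vector $s(\delta_j-\delta_l)$ is nonzero, and it is not parallel to a strictly positive vector, because $r\ge2$. Use these pairs in (3), with generic $\varepsilon_i$. All the terms with $A\ne\emptyset$ vanish, so $f(\mu)=0$ for every strictly positive $\mu$. As $f$ is polynomial on the fibers of $s$, it is zero. Since $M$ is dense, $\theta=0$. ∎

## 4. Probabilistic information cohomology

### 4.1. Determination of $H^n$

*Proof of Theorem 1.3.1.* The modules $M_n=H_n(K)$ of Proposition 2.2.2 are finitely generated. By Theorem 3.3.2(1), the universal coefficient spectral sequence reduces to
$$0\to\operatorname{Ext}^1(M_{n-1},F_\alpha)\to H^n(\mathbf S,\mathcal F_\alpha(\mathcal Q))\to\operatorname{Hom}(M_n,F_\alpha)\to0.$$
Since $\operatorname{cr}$ is an equivalence, the cross-effect of $(M_n)_{\rm tors}$ consists of the transient classes. By (1), $b(M_n,m)=b_n(m)$ and $b((M_n)_{\rm tors},m)=t_n(m)$. The latter vanishes for large $m$. By Theorem 3.3.2, the outer terms of the sequence have dimensions $t_{n-1}(\alpha)$ and $\beta_n+t_n(\alpha)$. ∎

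**Example 4.1.1.** Let $\mathbf S$ be generated by the partitions $X=0|12$ and $Y=01|2$ of $\{0,1,2\}$, with $\mathcal Q=\mathcal P$. A sample for $X$ is determined by the preimage of $0$, and a sample for $Y$ by the preimage of $2$. Thus $\mathbf N(m)$ is homotopy equivalent to the bipartite graph on two copies of the nonempty proper subsets of $[m]$, in which adjacency means disjointness.

This graph is empty for $m=1$. For $m=2$ it consists of two edges exchanged by $\mathfrak S_2$. For $m\ge3$ it is connected, since the singletons span a connected subgraph to which every vertex is adjacent. So $h_\bullet(m)$ is concentrated in degree $0$, $1$ and $2$ respectively, and $h_1(2)$ is the sign representation.

Now consider the product structure $\mathbf S\times\mathbf S$, with all laws. The groups $h_\bullet(m)$ are the homology of the contractible poset of all samples relative to $\mathbf N(m)$, so they satisfy the Künneth formula. For the product, $h_1=h_3=0$, while $h_2(m)$ is the trivial representation for $m=2$ and zero otherwise. Therefore
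$$H^2(\mathbf S\times\mathbf S,\mathcal F_\alpha)\cong H^3(\mathbf S\times\mathbf S,\mathcal F_\alpha)\cong\begin{cases}\mathbb R&\alpha=2,\\0&\alpha\ne2.\end{cases}$$

### 4.2. Local structure of 1-cocycles

From here on $\mathbf S$ may be infinite. A 1-cochain $f$ is a cocycle if and only if $f[X]=f[Y]+Y.f[X]$ for every arrow $X\to Y$. Indeed, this condition gives $X.f[X]=0$, and then
$$f[XY]=f[X]+X.\big(f[Y]+Y.f[XY]\big)=f[X]+X.f[Y].$$
In particular, cocycles vanish on Dirac measures.

Fix a cocycle $f$ and a configuration $(X,A)$. Write $f$ also for the restriction of $f[X]$ to $\mathbb R^A_{\ge0}$. A partition $p$ of $A$ is *compatible* if
$$f(\mu)-\sum_{B\in p}f(\mu|_B)=f^p(p_*\mu)$$
for some function $f^p$. Then $f^p$ is the restriction of $f$ to any transversal of $p$. We call $p$ *maximal* if it is maximally coarse among the compatible partitions with at least two blocks.

**Lemma 4.2.1.**

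1. *If $p$ and $q$ are compatible, so is $p\vee q$.*
2. *For an arrow $\pi:(X,A)\to(Y,\pi A)$, a partition $q$ of $\pi A$ is compatible if and only if $\pi^{-1}q$ is, and then $f^q=f^{\pi^{-1}q}$. In particular, the fibers of $\pi$ form a compatible partition.*
3. *If $p\ne q$ are maximal, both have two blocks, and $f^p=f^q=\lambda S_\alpha$ for some $\lambda\in\mathbb R$.*

*Proof.* If $p$ is compatible and $p'$ is coarser, then
$$f(\mu)-\sum_{B\in p'}f(\mu|_B)=f^p(p_*\mu)-\sum_{B\in p'}f^p(p_*(\mu|_B)).$$
So $p'$ is compatible with $f$ exactly when the induced partition of $A/p$ is compatible with $f^p$. With the cocycle equation, this proves part 2. For $p'=p\vee q$, the left side is unchanged when mass moves within a block of $p$ or of $q$. Such moves can concentrate the mass of each block of $p\vee q$ at a chosen point. This proves part 1.

In part 3, $p\vee q$ has one block. The intersection graph of the blocks of $p$ and $q$ is then connected and is not a star, so it contains a path with three edges. Hence there are points with
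$$a\sim_qb\sim_pc,\qquad a\not\sim_pb,\qquad b\not\sim_qc.$$
On any transversal of $p$, the partition $q$ induces a partition compatible with $f^p$. By maximality, it is discrete or has one block. Suppose that $d$ lies in a third block of $p$. A transversal containing $a,b,d$ gives $d\sim_qa$. One containing $a,c,d$ then gives $c\sim_qa$, a contradiction. So $p$ has two blocks, and likewise $q$.

The pair $\{a,c\}$ is a transversal of both partitions. Thus $f$ restricts to the same function $u=f^p=f^q$ on $(a,b)$, $(a,c)$ and $(b,c)$. Compatibility on $\{a,b,c\}$ reads
$$u(x,y+z)+u(y,z)=u(x+y,z)+u(x,y).$$
This is the generalized fundamental equation of information theory. Its $\alpha$-homogeneous Borel solutions that vanish on the axes are the multiples of $S_\alpha$ [Vigneaux, 2020, §4.5]. ∎

We now construct cocycles. For a function $\psi$ on $\mathbb R_{\geq 0}^A$, put
$$D_A\psi(\mu)=\sum_{B\subset A}(-1)^{|A\setminus B|}\psi(\mu|_B).$$

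**Lemma 4.2.2.** *Let $(\psi_{X,A})$ be a family of Borel functions indexed by the configurations. Suppose that $\psi_{X,A}=\psi_{Y,\pi A}\circ\pi_*$ for every arrow of $\mathbf C$, and that each $D_A\psi_{X,A}$ is $\alpha$-homogeneous. Then*
$$f[X](\mu)=\sum_{A\subset\operatorname{supp}\mu,\ |A|\ge2}D_A\psi_{X,A}(\mu)\tag{7}$$
*is a 1-cocycle.*

*Proof.* Fix $\pi:X\to Y$. The terms with $|\pi A|=1$ add up to $Y.f[X](\mu)$. Let $A'\subset\operatorname{supp}\pi_*\mu$ with $|A'|\ge2$, and put $\psi=\psi_{Y,A'}$. For every $B'\subset A'$,
$$\sum_{A\subset\operatorname{supp}\mu,\ \pi A\subset B'}D_A(\psi\circ\pi_*)(\mu)=\psi((\pi_*\mu)|_{B'}).$$
By Möbius inversion in $B'$, the terms of (7) with $\pi A=A'$ add up to $D_{A'}\psi(\pi_*\mu)$. Summing over $A'$ gives $f[Y](\pi_*\mu)$. ∎

### 4.3. Determination of $Z^1$

*Proof of Theorem 1.3.2.* Given $g=(g_c)\in\prod\mathcal V_c$, define $\Phi(g)$ by (7), with the following functions.

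- If $c$ is rigid, $g_c$ is a number, and $\psi_{X,A}(\mu)=g_c\,\eta(|\mu|)$.
- Otherwise, extend $g_c$ to $\mathbb R_{\ge0}^{B_c}$ by $\alpha$-homogeneity and by zero on the boundary, and put $\psi_{X,A}(\mu)=g_c(\rho_*\mu)$. This is well defined because $g_c$ is $\mathfrak G_c$-invariant.

For $\alpha=1$, the function $D_A\eta(|\mu|)$ is homogeneous because $D_A|\mu|=0$. So $\Phi(g)\in Z^1$.

Let $f$ be any cocycle. We first show that $\rho$ is compatible. By Lemma 4.2.1(1), there is a coarsest compatible partition $p_{X,A}$ refining $\rho_{X,A}$. For each arrow $\pi$ from $(X,A)$, it is coarser than the partition into fibers of $\pi$. By Lemma 4.2.1(2), the family $p$ is coherent, so $p=\rho$. Moreover, $f^\rho$ is the same function throughout a component $c$, and is $\mathfrak G_c$-invariant.

Next suppose that $c$ is rigid. Maximal partitions pull back to maximal partitions along arrows. If each configuration in $c$ had only one, they would form a coherent family with at least two blocks, contrary to rigidity. By Lemma 4.2.1(2) and (3), it follows that all maximal partitions on $c$ have two blocks and satisfy $f^p=\lambda_cS_\alpha$, with a single constant $\lambda_c$.

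In each component $c$, choose a configuration $(X_c,A_c)$ with $|A_c|$ minimal. We claim that $|A_c|=2$ if $c$ is rigid, and that $\rho$ is discrete on $A_c$ otherwise.

The claim does not involve $\alpha$, so take $\alpha=1/2$. Consider the cocycle (7) with $\psi=|\mu|^{1/2}$ on $c$ and $\psi=0$ elsewhere. It vanishes on the proper faces of $\Delta(A_c)$. On the interior it is an iterated difference of $\sqrt t$, which is nonzero because each derivative of $\sqrt t$ has constant sign. A compatible partition of $A_c$ that is neither discrete nor trivial would express this cocycle through its values on proper faces. So the discrete partition is the only compatible one with at least two blocks. The two preceding paragraphs now give the claim.

Return to an arbitrary $\alpha$. Restriction to the open faces $\Delta^\circ(A_c)$ defines a linear map $\Psi:Z^1\to\prod\mathcal V_c$, whose $c$-component is $\lambda_c$ or $f^\rho$. If $\Psi(f)=0$, every configuration has a compatible partition $p$, with at least two blocks, such that $f^p$ vanishes on strictly positive measures. Induction on the size of the support gives $f=0$.

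By (7), $\Psi\Phi(g)_c$ equals $g_c$ plus a linear expression in finitely many $g_{c'}$ with $|A_{c'}|<|A_c|$. So $\Psi\Phi$ is bijective. Since $\Psi$ is injective, $\Phi$ is bijective.

If some component is not rigid, the restriction of a cocycle to $\Delta^\circ(A_c)$ need not be a multiple of $S_\alpha$, so $\varphi$ is not surjective. Suppose that all components are rigid. Since $\sum_{|A|\ge2}D_A\eta(|\mu|)=S_\alpha(\mu)$, the map $\varphi$ is the pullback $\mathbb R^{\pi_0(\mathbf S^*)}\to\mathbb R^{\pi_0(\mathbf C)}$ followed by $\Phi$. This proves the last assertion. ∎

*Proof of Corollary 1.3.3.* If the graph is disconnected, its components define a coherent family of partitions that is nontrivial on some configuration. If two leaves share a neighbor, this pair and its unique lift to $\mathcal E_{XY}$ form a component of $\mathbf C$ with $|B_c|=2$. In both cases $\dim Z^1=\infty$.

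Suppose that neither happens. Every configuration is connected to a set $A$ of vertices on one side. Moving each vertex of $A$ to a neighbor keeps us in the same component of $\mathbf C$, as long as the image is not a point. Moving two closest vertices toward each other, we may assume that $a,a'\in A$ have a common neighbor $y$.

Suppose that $A$ has a third element $a''$. If $a''$ has a neighbor other than $y$, move it there and move $a,a'$ to $y$. Otherwise $a''$ is a leaf at $y$ and $a$ is not a leaf, so we can move $a',a''$ to $y$ and $a$ elsewhere. Either way $|A|$ decreases. Thus every configuration is connected to a pair of neighbors of some vertex $y$.

Such a pair contains a vertex $a$ with another neighbor $y'$. Every pair of neighbors of $y$ that contains $a$ moves to $\{y,y'\}$. Hence all the pairs of neighbors of $y$ are connected to one another, and to those of $a$. The vertices that are not leaves span a connected subgraph, so $\mathbf C$ is connected. On a path with three edges, the fibers of the two projections generate the one-block partition, so $\mathbf C$ is rigid. ∎

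**Remark 4.3.1.** For two disjoint $2\times2$ blocks, [Vigneaux, 2020, §4.6] states that $Z^1\cong\mathbb R^2$. The dimension is in fact infinite. Any Borel function of the probability of the first block that vanishes at $0$ and $1$ defines a cocycle.

### 4.4. Nonsimplicial probability functors

*Proof of Proposition 1.3.4.* Let $d\in\mathbb Z[x_1,\dots,x_n]$ with $n\ge3$. Take $\mathcal E_X=\mathcal E_Y=\{0,\dots,n\}$ and $\mathcal E_{XY}=\mathcal E_X\times\mathcal E_Y$. On strictly positive laws, use the coordinates $x_i=1/P(i)-n-1$, for $1\le i\le n$. Their range contains $[0,\infty)^n$. Let $R$ consist of the following pairs $(P,P')$, where $P$ is strictly positive with coordinates $x$:

- $x\in[0,\infty)^n$, and $P'$ is obtained by adding $1$ to one coordinate $x_i$;
- $x\notin[0,\infty)^n$, or $x\in[0,1)^n\setminus\{0\}$, or $d(x)=0$; and $P'$ is obtained by moving all the mass of $1$ to $0$.

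Each pair has a unique coupling supported on the diagonal and one cell $(i,0)$. Let $\mathcal Q_{XY}$ consist of these couplings, the laws on the diagonal, and the laws on the sets $A\times A$ with $A\subsetneq\mathcal E_X$. Let $\mathcal Q_X$ and $\mathcal Q_Y$ contain all laws. Every conditional law is supported on some such $A\times A$. So $\mathcal Q$ is adapted; it is also semialgebraic and has surjective marginalizations.

By Corollary 1.3.3, a cocycle is a multiple of $S_\alpha$ on each $A\times A$. The multiples agree, since two maximal sets $A$ share at least two points. After subtracting this multiple, the cocycle equations say exactly that $f[X]=f[Y]=g$, that $f[XY]=g\circ X_*$, that $g$ vanishes on the boundary, and that $g(P)=g(P')$ on $R$.

Thus $g$ is a multiple of the indicator function of $\{x\in\mathbb N^n\}$. A nonzero multiple is possible exactly when $d$ has no zero in $\mathbb N^n$. So $Z^1=\mathbb RS_\alpha$ if and only if $d$ has such a zero, which is undecidable [Matiyasevich, 1993]. ∎

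## 5. Final remarks

Theorem 1.3.1 describes the topology that information cohomology detects: that of the posets of nondeterministic empirical laws. Homology that persists for large samples contributes for every $\alpha$. A symmetric class that is transient at sample size $m$ contributes only for $\alpha=m$, in two consecutive degrees.

The proof gives no explicit bound on the sample size at which a bounded sequence $b_n(m)$ stabilizes, nor on the largest exceptional value of $\alpha$. It would be useful to bound both in terms of the numbers of outcomes. In degree one, Theorem 1.3.2 avoids the limit altogether.

## Appendix A. Borel cohomology with parameters

Let $V=\mathbb R^k$, and let $\Theta$ be a standard Borel space. An *$n$-cochain* is a Borel function $c(\theta;g_0,\dots,g_n)$ on $\Theta\times V^{n+1}$ that is invariant under simultaneous translation of the $g_i$. The coboundary is the alternating sum of omissions. An element $\omega\in\mathcal B(\Theta)\otimes\Lambda^nV^*$ defines the cocycle $\omega_\theta(g_1-g_0,\dots,g_n-g_{n-1})$.

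**Proposition A.1.** *These cocycles identify the cohomology in degree $n$ with $\mathcal B(\Theta)\otimes\Lambda^nV^*$.*

*Proof.* Without parameters, and with cochains taken modulo null sets, the statement is known. Measurable cohomology with real coefficients agrees with continuous cohomology [Austin and Moore, 2013, Theorem A], which is $\Lambda^\bullet V^*$ by van Est's theorem. Fixing $\theta$ gives injectivity.

Let $L^0$ denote measurable functions modulo null sets, a Polish group under convergence in measure. We use two standard facts. A continuous surjective homomorphism of Polish groups has a Borel section, which may be chosen to preserve $0$ [Kechris, 1995, 12.17]. The Borel maps from a standard Borel space into $L^0$ are those represented by jointly Borel functions.

Apply these facts to the surjection $(\omega,b)\mapsto\omega+\delta b$ onto the group of measurable cocycles. We reduce to a cocycle $c$ such that $c(\theta;\cdot)=0$ almost everywhere, for each $\theta$.

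Call a cochain *$j$-null* if it vanishes almost everywhere in its remaining variables for *every* $\theta,g_0,\dots,g_{j-1}$. Our cocycle is $0$-null. Suppose that it is $j$-null. For all $\theta,g_0,\dots,g_j$, the cocycle identity shows that $c(\theta;g_0,\dots,g_j,\cdot)\in L^0(V^{n-j})$ is a cocycle of
$$0\to\mathbb R\to L^0(V)\to L^0(V^2)\to\cdots.$$
This complex is exact, as one sees by freezing the first variable at a generic value. If $j=n$, then $c=0$.

Otherwise, use a Borel section to choose a primitive $b(\theta;g_0,\dots,g_j,\cdot)$ of $(-1)^{j+1}c(\theta;g_0,\dots,g_j,\cdot)$ when $g_0=0$. Take a jointly Borel representative and extend it by invariance. The cochain $b$ is $j$-null, by Fubini's theorem and because the section preserves $0$. Hence $c-\delta b$ is $(j+1)$-null. Induction on $j$ completes the proof. ∎

Let $C\subset\mathbb R^k_{\ge0}$ be a Borel neighborhood of $0$ in the orthant such that $0\le x\le y\in C$ implies $x\in C$. Order, maxima and minima are taken coordinatewise. A tuple $(g_0,\dots,g_n)$ is *small* if $\max g_i-\min g_i\in C$, and *increasing* if $g_0\le\dots\le g_n$.

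**Proposition A.2.** *Proposition A.1 also holds for cochains defined only on small increasing tuples.*

*Proof.* Consider the chain complexes spanned by the small increasing tuples, by the small tuples, and by all tuples. It suffices to show that both inclusions are chain homotopy equivalences, through translation-equivariant operators given by finite Borel sums on each piece of a countable Borel partition.

For the second inclusion, regard tuples as affine simplices and use the proof of the theorem on small simplices [Hatcher, 2002, Proposition 2.21]. The vertices produced by barycentric subdivision and its homotopy stay in the convex hull, so these operators preserve smallness. The number of subdivisions needed to make a simplex small is finite, Borel and translation-invariant, and does not increase on passing to a face.

For the first inclusion, work with augmented chains. For a tuple $\sigma$, let $b_\sigma$ append the vertex $\max\sigma$ to a tuple, with the sign for which $\partial b_\sigma+b_\sigma\partial=1$. Define $h=0$ in degree $-1$, and inductively $h\sigma=b_\sigma(\sigma-h\partial\sigma)$. Then $\tau=1-\partial h-h\partial$ satisfies $\tau\sigma=b_\sigma\tau\partial\sigma$, so $\tau$ takes values in increasing chains. The operator $h$ preserves small chains and small increasing chains. Thus $\tau$ is a homotopy inverse of the inclusion. ∎

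## References

- T. Austin and C. C. Moore. Continuity properties of measurable group cohomology. *Math. Ann.* 356 (2013), 885–937.
- P. Baudot and D. Bennequin. The homological nature of entropy. *Entropy* 17 (2015), 3253–3318.
- A. Conca and J. Herzog. Castelnuovo–Mumford regularity of products of ideals. *Collect. Math.* 54 (2003), 137–152.
- T. Gallai. Transitiv orientierbare Graphen. *Acta Math. Acad. Sci. Hungar.* 18 (1967), 25–66.
- A. Hatcher. *Algebraic Topology*. Cambridge University Press, 2002.
- A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
- V. A. Lazovskiy, V. B. Kazantsev and S. V. Stasenko. Moment classes in information cohomology: injectivity into functional coefficients. arXiv:2611.41289, 2026.
- Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
- T. Pirashvili. Dold–Kan type theorem for Γ-groups. *Math. Ann.* 318 (2000a), 277–298.
- T. Pirashvili. Hodge decomposition for higher order Hochschild homology. *Ann. Sci. École Norm. Sup.* 33 (2000b), 151–179.
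- S. V Sam and A. Snowden. Gröbner methods for representations of combinatorial categories. *J. Amer. Math. Soc.* 30 (2017), 159–203.
- C. E. Shannon. A mathematical theory of communication. *Bell System Tech. J.* 27 (1948), 379–423, 623–656.
- J. P. Vigneaux. Information structures and their cohomology. *Theory Appl. Categ.* 35 (2020), 1476–1529. arXiv:1709.07807.
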